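\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathrm P}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbf X}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\bb}{\mathbf b}
\newcommand{\p}{\mathbf p}
\newcommand{\G}{\mathbf G}
\newcommand{\W}{\mathbf W}
\newcommand{\Z}{\mathbf Z}
\newcommand{\D}{\mathcal D}
\newcommand{\U}{\mathcal U}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{\bf Simultaneous Inference for Time Series Sieve M-regression with a Nearly Linear Number of Basis Functions}
\author{Claude}
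\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies how many basis functions a sieve M-estimator of a nonlinear time series can use while still giving valid simultaneous confidence regions (SCRs). Luo and Zhou (2026) obtained a Gaussian approximation when the sieve dimension $K$ is below $n^{1/4}$ for quantile regression and below $n^{2/5}$ for smoother losses. Their bootstrap requires $K$ below $n^{2/11}$ and $n^{1/4}$, respectively. For the same estimator and the same bootstrap, we raise all four limits to $n/\log^Cn$ for spline, wavelet and Fourier sieves with bounded scores, and to $n^{1-2/q}/\log^Cn$ when the scores have $q>2$ moments. Both ranges are optimal up to the logarithm. For an arbitrary basis of squared length $O(K)$ we reach the exponent $1/3$ for quantile regression and the optimal exponent $1/2$ for Lipschitz scores. The main step is a Bahadur representation in the supremum norm, which improves on known results for independent data as well.
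\end{abstract}

\noindent{\it Keywords:} Bahadur representation, fixed point, Gaussian approximation, quantile regression, self-convolved bootstrap, sieve dimension

\section{Introduction}
Many features of the conditional law of a response given predictors, such as its mean, quantiles and expectiles, minimize a convex risk. For a stationary time series $(\X_i,Y_i)\in\R^d\times\R$, $i=1,\dots,n$, such a feature is the function $Q_0$ in
\begin{equation}
Y_i=Q_0(\X_i)+\varepsilon_i .
\end{equation}
The sieve M-estimator $\hat Q$ minimizes $\sum_i\rho(Y_i-Q(\X_i))$ over the span of $K$ basis functions, where $\rho$ is a convex loss with left derivative $\psi$. We ask how large $K$ may be in a simultaneous confidence region (SCR) centered at $\hat Q$. An SCR covers $Q_0$ only if $K$ is large enough to make the approximation error negligible. Every upper limit on $K$ is therefore a smoothness requirement on $Q_0$.

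\subsection{Overview of the results and novelties}
Our starting point is the work of Luo and Zhou \cite{LZ}. They linearize the coefficient vector in the Euclidean norm, approximate its law over all convex subsets of $\R^K$, and deduce the validity of SCRs and of a self-convolved bootstrap. We keep their estimator and their algorithm and enlarge the admissible range of $K$, as shown in Table \ref{tab}.

\begin{table}[h]
\centering\small
\begin{tabular}{lcccc}
\hline
&\multicolumn{2}{c}{Gaussian critical value}&\multicolumn{2}{c}{Bootstrap}\\
&Quantile&Huber&Quantile&Huber\\
\hline
\cite{BCCF}: i.i.d., general bases&$n^{1/4}$&--&&\\
\cite{CFS}: i.i.d., local bases&$n^{1/3}$&$n^{1/3}$&&\\
\cite{LZ}: time series, general bases&$n^{1/4}$&$n^{2/5}$&$n^{2/11}$&$n^{1/4}$\\
Here: time series, general bases&$n^{1/3}$&$n^{1/2}$&$n^{1/3}$&$n^{1/2}$\\
Here: time series, local or Fourier bases&$n$&$n$&$n$&$n$\\
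\hline
\end{tabular}
\caption{Largest $K$ for which SCRs are justified, up to factors $n^{o(1)}$, for bases of squared length $O(K)$. The last two columns concern the self-convolved bootstrap.}\label{tab}
\end{table}

The first contribution is a Bahadur representation in the supremum norm (Proposition \ref{prop:bah}). For quantile regression with splines or wavelets, the remainder is $O_p((K/n)^{3/4}\log^{3/2}n)$ uniformly in $\x$ as soon as $K\log^2n=o(n)$. A Euclidean analysis cannot give this. Passing from the Euclidean norm to the supremum norm costs a factor $\sqrt K$, so even uniform consistency is lost at $K=\sqrt n$. We instead bound the estimating equations over a ball in the supremum norm, one cell of the predictor space at a time. A fixed point theorem and convexity then place every minimizer in that ball.

This argument does not need local supports. It needs the sieve to be nearly low dimensional on each cell, and the projection kernel to be summable over cells. We prove both properties for tensor product Fourier and Legendre sieves under a nonuniform design (Proposition \ref{prop:loc}).

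The second contribution is a Gaussian and bootstrap approximation in the same range (Theorems \ref{thm:GA} and \ref{thm:boot}). It is uniform over all bands, with arbitrary upper and lower boundary functions. These include every convex set that \cite{LZ} uses for inference. We do not improve their bound over \emph{all} convex sets. Proposition \ref{prop:sharp} shows that approximation over that class fails once $K/\sqrt n\to\infty$, so the class has to be changed. It also shows that our exponents are optimal, with one exception: for non-Lipschitz scores and an arbitrary basis we do not reach $1/2$.

\subsection{Overview of related literature}
For least squares with independent data, a nearly linear range of $K$ is known from the Gaussian approximation of suprema in \cite{CCK14}; see also \cite{BCCK,CFF}. Uniform rates for least squares under weak dependence are in \cite{CC}. These works use the closed form of the estimator.

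For other losses, the closest result for independent data is that of Cattaneo, Feng and Shigida \cite{CFS}. Up to logarithms, their uniform Bahadur representation needs $K/n\to0$ when the fit separates over cells, as for piecewise polynomials, and $K^2/n\to0$ for connected local bases such as splines. Their inference needs $K^3/n\to0$. For a fixed convex loss with bounded score we replace the last two conditions by $K/n\to0$, and we admit dependence and Fourier bases. Their theory is also uniform over a family of losses and covers nonconvex criteria, which ours does not. Series quantile regression is studied in \cite{BCCF,CVC}, and M-estimation with a binned scalar predictor in \cite{CCFF}.

Convex Gaussian approximation for time series is available up to dimension about $n^{2/5}$ \cite{LYZ}. For independent sums, Zhilova \cite{Zh} recently showed that the sharp threshold is $n^{1/2}$; see \cite{CYZ} for nonlinear statistics. Approximation over rectangles goes back to \cite{CCK13} and was extended to time series in \cite{ZW,ZC}. Our proof of Theorem \ref{thm:GA} uses the smooth maximum and interpolation of \cite{CCK13} and the deletion of neighboring terms of \cite{ZC}.

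Other ingredients also have precedents. Fixed point arguments for M-estimators appear in \cite{Hu,Ku}, and in a maximum norm in \cite{RWRY}. Summing empirical process bounds over a partition appears in \cite{vdV}. The coupling we use is that of \cite{HK}, and the bound for inverses of band matrices is that of \cite{DMS}. The self-convolved bootstrap is due to Liu and Zhou \cite{LiuZ} and was adapted to sieves in \cite{LZ}.

Section \ref{sec:pre} sets up the estimator and the time series. Section \ref{sec:main} gives the maximal inequality, the Bahadur representation and the Gaussian approximation. Sections \ref{sec:SCR} and \ref{sec:just} construct and justify the SCRs. The assumptions are collected in Section \ref{sec:ass}, and the proofs are in the supplementary material.

\section{Preliminaries}\label{sec:pre}
We write $|\cdot|$ for the Euclidean norm, $\|V\|_q=(\E|V|^q)^{1/q}$, and $L=\log n$. The positive constants $c,C$, and those implicit in $\lesssim$, $\asymp$ and $O(\cdot)$, depend only on $d$ and the constants in the assumptions. They may change from line to line. All statements are for sufficiently large $n$.

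Let $\mathcal X$ be the support of $\X_0$ and let $\D=\D_n\subset\mathcal X$ be the region of interest. The basis $\bb=(b_1,\dots,b_K)^\top$ is set to zero outside $\D$, and $\xi=\sup_\x|\bb(\x)|$. Given a feasible set $\Theta\subset\R^K$, the population target is
\[
Q_{0,n}=\theta_{0,n}^\top\bb,\qquad \theta_{0,n}\in\arg\min_{\theta\in\Theta}\E\{\rho(Y_0-\theta^\top\bb(\X_0))-\rho(Y_0)\}.
\]
A \emph{block} is a set $I\subset\{1,\dots,n\}$ of consecutive integers. With $\bb_i=\bb(\X_i)$, let
\begin{equation}
\hat\theta_I\in\arg\min_{\theta\in\Theta}\sum_{i\in I}\rho(Y_i-\theta^\top\bb_i),\qquad\hat\beta_I=\hat\theta_I-\theta_{0,n}.
\end{equation}
Any measurable choice of minimizer is allowed, and the value is arbitrary if none exists. For the full sample we drop the index $I$ and put $\hat Q=\hat\theta^\top\bb$.

The residuals and scores are $e_i=Y_i-Q_{0,n}(\X_i)$ and $\z_i=\psi(e_i)\bb_i$. Let $\bar\z_I$ be the average of the scores over $I$. Put $\Z_n=n^{-1/2}\sum_{i=1}^n\z_i$, $\Sigma_\Z=\operatorname{Cov}(\Z_n)$, and let $\G_n\sim N(0,\Sigma_\Z)$. Define
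\[
\Psi(\x,t)=\E\{\psi(e_0+t)\mid\X_0=\x\},\qquad\lambda(\x)=\partial_t\Psi(\x,0),\qquad H=\E\{\lambda(\X_0)\bb_0\bb_0^\top\}.
\]
We measure coefficient vectors in the standardized supremum norm
\begin{equation}
|\beta|_\bb=\sup_{\x\in\D}\frac{|\beta^\top\bb(\x)|}{|\bb(\x)|}.
\end{equation}

The sieve enters our bounds through $\xi$ and two \emph{localization constants} $D,\Lambda\ge1$, specified in Definition \ref{def:loc}. Every basis admits $D\asymp K$ and $\Lambda\asymp1$. For local bases both constants are bounded, and for Fourier and Legendre bases both are powers of $L$.

\subsection{Time series models}
Following \cite{Wu}, we assume that $(\X_i,Y_i)=\mathcal G(\dots,\zeta_{i-1},\zeta_i)$ with i.i.d.\ innovations $\zeta_j$. For each $i$, take a separate independent copy $(\zeta^{(i)}_j)_j$ of the innovation sequence and define
\begin{equation}\label{eq:couple}
(\tilde\X_i,\tilde Y_i)=\mathcal G(\dots,\zeta^{(i)}_{i-m-1},\zeta^{(i)}_{i-m},\zeta_{i-m+1},\dots,\zeta_i).
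\end{equation}
This sequence is stationary and has the same marginal law as the data. It is \emph{$m$-dependent}: two subfamilies whose index sets are at distance at least $m$ are independent. We assume that its distance from the data decays geometrically in $m$.

The scores satisfy $\|\z_0\|_q\lesssim\xi$ for some $q\in(2,\infty]$. If $q<\infty$, fix any truncation level $T=T_n\ge n^{1/q}$ and put $\pi_n=nT^{-q}$. If $q=\infty$, let $T\ge1$ be a constant with $|\z_0|\le T\xi$ and put $\pi_n=0$. The exponent $\eta\in[1,2]$ of Assumption (B2) equals $1$ for the quantile loss and $2$ when $\psi$ is Lipschitz. For $N\le n$ set
\begin{equation}
r_N=\Lambda\sqrt D\Big(\frac{L\xi}{\sqrt N}\Big)^{\eta/2},\qquad s_N=\frac{T\xi}{\sqrt N}.
\end{equation}

\section{The Simultaneous Behavior of the Sieve M-estimators}\label{sec:main}
We first control the estimating equations over a ball of the norm $|\cdot|_\bb$. We then show that the estimator lies in this ball and is asymptotically linear. Finally we approximate its law.

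\subsection{Empirical process bound under dependence}
Let $\partial\rho$ be the subdifferential of $\rho$. For a block $I$ of length $N$ put
\[
\mathcal S_I(\beta)=\Big\{\frac1N\sum_{i\in I}\psi_i^*\bb_i:\ \psi_i^*\in\partial\rho(e_i-\beta^\top\bb_i)\Big\}.
\]
The vector $\theta_{0,n}+\beta$ minimizes the block criterion over $\R^K$ exactly when $0\in\mathcal S_I(\beta)$.

\begin{theorem}\label{thm:max}
Assume (A1)--(A3) and (B1)--(B3). There is $c_0>0$ with the following property. Let $N\le n$, $\delta\ge1/n$ and $a=\delta\xi\le c_0$. With probability at least $1-C/n$,
\begin{equation}\label{eq:max}
\big|H^{-1}(S-\bar\z_I)+\beta\big|_\bb\lesssim\Lambda\Big\{L\sqrt{\frac{Da^\eta}{N}}+\frac{L^2D\xi a^{\eta-1}}N+\sqrt D\,a\delta\Big\}
\end{equation}
for all blocks $I$ of length $N$, all $|\beta|_\bb\le\delta$ and all $S\in\mathcal S_I(\beta)$.
\end{theorem}

The ball has dimension $K$, but the entropy that appears in \eqref{eq:max} is the local dimension $D$.

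\subsection{Bahadur representation}
\begin{proposition}\label{prop:bah}
Assume (A1)--(A3) and (B1)--(B3). There is $c_1>0$ such that the following holds with probability at least $1-C(n^{-1}+\pi_n)$ whenever $r_N\le c_1$ and $Ls_N\le1$. For every block $I$ of length $N$ a minimizer exists, and every minimizer satisfies
\begin{equation}
\big|\hat\beta_I-H^{-1}\bar\z_I\big|_\bb\lesssim\frac{Lr_N}{\sqrt N},\qquad|\hat\beta_I|_\bb\lesssim\frac L{\sqrt N}.
\end{equation}
\end{proposition}

Take a local basis with $\xi^2\asymp K$ and a bounded score. The only growth condition is then $KL^2\le cn$, and
\[
\sup_{\x\in\D}\big|\hat Q(\x)-Q_{0,n}(\x)-n^{-1/2}\bb(\x)^\top H^{-1}\Z_n\big|=O_p\big((KL^2/n)^{(\eta+2)/4}\big).
\]
Proposition 3.2 of \cite{LZ} gives this power of $K/n$ for the Euclidean norm of the remainder, for $K$ below $n^{\eta/(\eta+2)}$. The uniform bound that follows from it is larger by a factor $\sqrt K$.

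\subsection{Gaussian approximation}
Let $\mathcal A_\bb$ be the class of \emph{bands}, that is, of the closed convex sets
\[
\{\beta\in\R^K:\ l_1(\x)\le\beta^\top\bb(\x)\le l_2(\x)\text{ for all }\x\in\D\},
\]
where $l_1,l_2:\D\to[-\infty,\infty]$ are arbitrary functions.

\begin{theorem}\label{thm:GA}
Under (A1)--(A3) and (B1)--(B4),
\begin{equation}\label{eq:GA}
\sup_{A\in\mathcal A_\bb}\big|\Pp(\sqrt n\hat\beta\in A)-\Pp(H^{-1}\G_n\in A)\big|\lesssim\gamma_n:=L^{3/2}r_n+L^{11/8}s_n^{1/4}+\pi_n .
\end{equation}
\end{theorem}

For quantile or Huber regression with a local basis and $\xi^2\asymp K$, we have $\gamma_n\to0$ when $K\log^{11}n=o(n)$. For an arbitrary basis with $\xi^2\lesssim K$ and $q\ge4$, we can make $\gamma_n\to0$ when $K\le n^{\eta/(\eta+2)}L^{-C}$.

\section{SCR construction}\label{sec:SCR}
Fix a deterministic scaling function $h=h_n:\D\to(0,\infty)$ with $\inf_\x h_n(\x)>0$ for each $n$. For $t\ge0$ let
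\[
\mathcal R(t)=\big\{Q:\ \sqrt n\,|\hat Q(\x)-Q(\x)|\le t\,h(\x)\text{ for all }\x\in\D\big\}.
\]
Let $F_h$ be the distribution function of $\sup_{\x\in\D}|\bb(\x)^\top H^{-1}\G_n|/h(\x)$. This variable is a norm of a nondegenerate Gaussian vector, so $F_h$ is continuous. The event $Q_{0,n}\in\mathcal R(t)$ says that $\sqrt n\hat\beta$ lies in a band. Theorem \ref{thm:GA} therefore gives the following.

\begin{corollary}\label{cor:SCR}
Under the conditions of Theorem \ref{thm:GA}, $\sup_{t\ge0}|\Pp\{Q_{0,n}\in\mathcal R(t)\}-F_h(t)|\lesssim\gamma_n$.
\end{corollary}

\subsection{Self-convolved bootstrap}
The quantiles of $F_h$ are unknown. We estimate them by Algorithm 1 of \cite{LZ}, which has a block length $M$ and $B\ge2$ replications.
\begin{enumerate}
\item For $j=1,\dots,n'$, where $n'=n-M+1$, compute $\hat\theta_{I_j}$ on $I_j=\{j,\dots,j+M-1\}$.
\item Using independent standard normal variables $V_j$, draw $B$ copies of
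\[
\Phi=\sqrt{M/n'}\,\sum_{j=1}^{n'}(\hat\theta_{I_j}-\hat\theta)V_j .
\]
\item Let $\hat C$ be the empirical $(1-\alpha)$ quantile of $\sup_{\x\in\D}|\bb(\x)^\top\Phi|/h(\x)$, and report $\mathcal R(\hat C)$.
\end{enumerate}

\section{Theoretical Justification of the SCRs}\label{sec:just}
\subsection{Validity of the bootstrap SCR}
\begin{theorem}\label{thm:boot}
Assume the conditions of Theorem \ref{thm:GA} and $Ls_M\le1$, and put
\[
\gamma_n^*=\big(L^4r_M+L^{9/2}\sqrt{M/n}\big)^{1/3}.
\]
With probability at least $1-C(n^{-1}+\pi_n)$,
\begin{equation}\label{eq:boot}
\sup_{A\in\mathcal A_\bb}\big|\Pp(\Phi\in A\mid\mathrm{data})-\Pp(H^{-1}\G_n\in A)\big|\lesssim\gamma_n^*.
\end{equation}
Moreover, uniformly in $\alpha\in(0,1)$ and $h$,
\begin{equation}\label{eq:cover}
\big|\Pp\{Q_{0,n}\in\mathcal R(\hat C)\}-(1-\alpha)\big|\lesssim\gamma_n+\gamma_n^*+\sqrt{B^{-1}\log B}.
\end{equation}
\end{theorem}

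For quantile regression with a local basis and $\xi^2\asymp K$, any block length with $KL^{18}\ll M\ll nL^{-9}$ is valid. Theorem 5.2 of \cite{LZ} asks for $K^4\ll M\ll nK^{-3/2}$. We have not optimized the powers of $L$. Substituting Proposition \ref{prop:loc} into \eqref{eq:cover}, with $T=n^{1/q}L$ if $q<\infty$, gives the ranges in Table \ref{tab}.

\begin{corollary}\label{cor:range}
Assume (A1)--(A3) and (B1)--(B4). Take $M=\lfloor nL^{-10}\rfloor$ and $B\to\infty$. There is a constant $C_*$ such that the coverage probability in \eqref{eq:cover} tends to $1-\alpha$ if
\[
\xi^2\le n^{1-2/q}L^{-C_*}
\]
and one of the following holds:
\begin{itemize}
\item[(i)] the sieve is local, Fourier or Legendre, as in Proposition \ref{prop:loc}(ii) or (iii);
\item[(ii)] the basis is arbitrary and $K^{2/\eta}\xi^2\le nL^{-C_*}$.
\end{itemize}
\end{corollary}

Splines, wavelets, piecewise polynomials and Fourier bases have $\xi^2\asymp K$. Global Legendre polynomials have $\xi\asymp K$, so their range is $K\le n^{1/2-1/q}L^{-C}$.

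\subsection{Inference for the exact target $Q_0$}
\begin{proposition}\label{prop:Q0}
Let $\mu_n=\sqrt n\sup_{\x\in\D}|Q_{0,n}(\x)-Q_0(\x)|/|\bb(\x)|$. Corollary \ref{cor:SCR} and \eqref{eq:cover} hold with $Q_0$ in place of $Q_{0,n}$ after $\mu_n\sqrt L$ is added to their right sides.
\end{proposition}

Suppose that $|\bb(\x)|\asymp\sqrt K$ and that $\sup_\D|Q_{0,n}-Q_0|\lesssim K^{-\varsigma}$, which is Assumption (A5) of \cite{LZ}. The extra term vanishes when $K\gg(nL)^{1/(2\varsigma+1)}$. For a bounded score and a local or Fourier sieve, this is compatible with Corollary \ref{cor:range} for \emph{every} $\varsigma>0$. The bootstrap theorem of \cite{LZ} needs $\varsigma>9/4$ for the quantile loss and $\varsigma>3/2$ for Huber's loss. In their H\"older examples $\varsigma$ is the smoothness divided by $d$, so a function of two variables with only two derivatives falls outside their range and inside ours.

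\subsection{Sharpness of the growth conditions}
\begin{proposition}\label{prop:sharp}
Let the data be i.i.d., with $X_i$ uniform on $[0,1]$ and $Y_i=\varepsilon_i$ independent of $X_i$. Let $\Theta=\R^K$, and let $b_k$ be $\sqrt K$ times the indicator of the $k$th of $K$ equal intervals.
\begin{itemize}
\item[(i)] If $2n/L\le K\le n$, then with probability tending to one the criterion does not depend on some coordinate of $\theta$. The estimator is then arbitrary on an interval.
\item[(ii)] Let $2<q<\infty$ and $K=\lfloor n^\omega\rfloor$ with $1-2/q<\omega<1$. For least squares there is an error law with $q$ finite moments for which the left side of \eqref{eq:GA} is at least $1/2-o(1)$.
\item[(iii)] Let $K/\sqrt n\to\infty$ and $KL/n\to0$. There are an expectile loss and a bounded error law such that $|\Pp(\sqrt n\hat\beta\in A)-\Pp(H^{-1}\G_n\in A)|\to1/2$ for a half-space $A$. If $\bb$ is redefined as $(1,\dots,1)^\top$ on $[0,n^{-2}]$, the same holds and $A$ is a band.
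\end{itemize}
The examples in (ii) and (iii) satisfy (A1)--(A3) and (B1)--(B4), with $\eta=2$ and $\xi^2=K$.
\end{proposition}

Thus the exponents $1$ and $1-2/q$ cannot be raised for local bases. Neither convex approximation nor band approximation with arbitrary bases can pass the exponent $1/2$. For the quantile loss with an arbitrary basis, we leave the range between $n^{1/3}$ and $n^{1/2}$ open.

\section{Definitions and assumptions}\label{sec:ass}
The conditions on the sieve are as follows.
\begin{itemize}
\item[(A1)] $K\le n$, $\xi\le n$, and $|\bb|\ge c$ on $\D$. The set $\D\subset[-n^C,n^C]^d$ is a disjoint union of at most $n^C$ Borel pieces, on each of which $|\bb(\x)-\bb(\x')|\le n^C|\x-\x'|^c$. Count $\mathcal X\setminus\D$ as one more piece. For $0<t<1$, the probability that $\X_0$ is within distance $t$ of a piece other than its own is at most $n^Ct^c$.
\item[(A2)] The eigenvalues of $\E\bb_0\bb_0^\top$ lie in $[c,C]$.
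\item[(A3)] $\sup|Q_{0,n}|\le C$, and $\Theta$ contains every $\theta$ with $\sup|\theta^\top\bb-Q_{0,n}|\le c$.
\end{itemize}
The conditions on the time series and the loss are as follows.
\begin{itemize}
\item[(B1)] For some $\chi\in(0,1)$ and all $m$, the coupling \eqref{eq:couple} satisfies
$\E\min\{1,|\X_0-\tilde\X_0|+|Y_0-\tilde Y_0|\}\le C\chi^m$.
\item[(B2)] The loss is convex. For some $\eta\in[1,2]$, $|\psi(v)-\psi(v')|\le C|v-v'|^{\eta-1}$ whenever $0<|v-v'|\le1$. For $\x\in\D$, the derivative $\partial_t\Psi(\x,t)$ exists on $|t|\le c$, lies in $[c,C]$, and is $C$-Lipschitz in $t$.
\item[(B3)] $\E\{\psi(e_0)^2\mid\X_0=\x\}\le C$ on $\D$, and $\|\z_0\|_q\le C\xi$ for some $q\in(2,\infty]$.
\item[(B4)] The smallest eigenvalue of $\Sigma_\Z$ is at least $c$.
\end{itemize}
Assumption (A1) admits discontinuous bases. Its lower bound on $|\bb|$ follows from (A2) when the sieve contains the constants. Assumption (A3) allows $\Theta=\R^K$ and makes $\theta_{0,n}$ an interior minimizer, so that $\E\z_0=0$. Assumption (B1) holds when the $L^1$ physical dependence measures of $(\X_i,Y_i)$ decay geometrically. For the quantile loss, (B2) asks that the conditional density of $e_0$ be Lipschitz and bounded above and below near zero.

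These assumptions are close to those of \cite{LZ}, but neither set contains the other. We place the dependence condition on $Y_i$ rather than on $\psi(e_i)$, state (B2) pointwise in $\x$, bound the conditional variance of the score, and bound $|\bb|$ below. The pointwise form of (B2) is the one checked for specific losses in the supplement of \cite{LZ}. On the other hand, we need $q>2$ instead of $q>4$, no moments of $\X_0$, and no entropy condition on the loss. For the loss $|v|^r$ with $1<r\le2$, our $\eta$ is $r$ and theirs is $\eta'=\min(2,2r-1)$. Our exponent $r/(r+2)$ for arbitrary bases still exceeds their $\eta'/(\eta'+3)$.

\begin{definition}\label{def:loc}
For $\x\in\D$ let $u_\x=H^{-1}\bb(\x)/|\bb(\x)|$ and $w_\x=u_\x^\top\bb$. The numbers $D,\Lambda\ge1$ are \emph{localization constants} if $\D$ has a Borel partition into at most $n^C$ cells $A_j$ such that:
\begin{itemize}
\item[(L1)] $\E\{|\bb_0|^2\one_{A_j}(\X_0)\}\le D$ for every $j$;
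\item[(L2)] for every $j$ there is a set $\mathcal F_j$ of at most $n^D$ Borel functions such that each $\beta^\top\bb$ with $|\beta|\le1$ is within $n^{-4}$ of some $g\in\mathcal F_j$, uniformly on $A_j$;
\item[(L3)] $\sum_j\big\{\|(w_\x\one_{A_j})(\X_0)\|_2+\xi^{-1}\sup_{A_j}|w_\x|\big\}\le\Lambda$ for every $\x\in\D$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:loc}
Assume (A1), (A2) and (B2).
\begin{itemize}
\item[(i)] Every basis admits $D\lesssim K$ and $\Lambda\lesssim1$.
\item[(ii)] (Local bases.) Let $\D=[0,1]^d$ be divided into $R^d\le n^C$ equal cubes. Suppose each $b_k$ vanishes outside a set of diameter at most $C/R$ in the torus metric, and at most $C$ of the $b_k$ are nonzero on any cube. Then one may take $D,\Lambda\lesssim1$.
\item[(iii)] (Fourier and Legendre bases.) Let $\bb$ be the $d$-fold tensor product of the first $R$ orthonormal trigonometric functions ($R$ odd, $\D=[0,1]^d$) or Legendre polynomials ($\D=[-1,1]^d$). Suppose $\X_0$ has a density $f_\X\in[c,C]$ on $\D$, and $\nu=\lambda f_\X$ satisfies
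\begin{equation}\label{eq:holder}
|\nu(\x)-\nu(\x')|\le C(|\x-\x'|^c+n^{-c}),
\end{equation}
with the torus metric in the Fourier case. Then one may take $D\lesssim L^d$ and $\Lambda\lesssim L^C$.
\end{itemize}
\end{proposition}

Part (ii) covers tensor product B-splines with quasi-uniform knots and piecewise polynomials. Our conditions are invariant under an orthogonal change of basis, so it also covers compactly supported wavelets, through their scaling functions at the finest level.

\appendix
\bigskip
\begin{center}{\large\bf SUPPLEMENTARY MATERIAL}\end{center}
Section \ref{sec:proofs} proves the results of Sections \ref{sec:main}--\ref{sec:just}. Section \ref{sec:app} proves Proposition \ref{prop:loc}.

\section{Proofs}\label{sec:proofs}
By (A2) and (B2), the eigenvalues of $H$ lie in $[c,C]$. Hence $|u_\x|\asymp1$, and
\begin{equation}\label{eq:norms}
|H^{-1}v|_\bb=\sup_{\x\in\D}|u_\x^\top v|,\qquad|\beta|\lesssim\|\beta^\top\bb_0\|_2\le\xi|\beta|_\bb .
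\end{equation}
By (A1), the map $\x\mapsto u_\x$ is H\"older on each piece with a constant $n^C$. We may therefore fix a symmetric set $\U\subset\{\pm u_\x:\x\in\D\}$ with at most $n^C$ elements such that every $\pm u_\x$ is within $n^{-4}$ of $\U$.

Since $\psi$ is monotone, (B2) gives, for $\x\in\D$ and small $t\ne t'$,
\begin{equation}\label{eq:incr}
\begin{gathered}
|\psi(e_0+t)-\psi(e_0+t')|\lesssim|t-t'|^{\eta-1},\\
\E\{|\psi(e_0+t)-\psi(e_0+t')|\mid\X_0=\x\}\lesssim|t-t'|.
\end{gathered}
\end{equation}
The conditional second moment of this increment is thus $O(|t-t'|^\eta)$.

\subsection{Lemmas for dependence and truncation}
Define $\tilde e_i,\tilde\bb_i,\tilde\z_i$ from \eqref{eq:couple} in the same way as $e_i,\bb_i,\z_i$.

\begin{lemma}\label{lem:couple}
One can choose $m\asymp L$ so that $\|\z_0-\tilde\z_0\|_2\le n^{-6}$ and, with probability at least $1-C/n$,
\begin{equation}\label{eq:close}
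\max_{i\le n}\big(|e_i-\tilde e_i|+|\bb_i-\tilde\bb_i|+|\z_i-\tilde\z_i|\big)\le n^{-4}.
\end{equation}
\end{lemma}
\begin{proof}
Let $0<t<1$. By (A1) and (B1), outside an event of probability $C\chi^m/t+n^Ct^c$ we have $|\X_0-\tilde\X_0|+|Y_0-\tilde Y_0|\le t$, with $\X_0$ and $\tilde\X_0$ in the same piece. Also $|\theta_{0,n}|\lesssim1$ by (A2) and (A3). Given $k>0$, take $t$ to be a large negative power of $n$ and $m$ a large multiple of $L$. Then, outside an event of probability $n^{-2k}$, the two points share a piece and $|e_0-\tilde e_0|+|\bb_0-\tilde\bb_0|\le n^{-k}$. In that case
\[
|\z_0-\tilde\z_0|\le n^{-k}|\psi(e_0)|\one_\D(\X_0)+\xi\one_\D(\tilde\X_0)\{\psi(\tilde e_0+n^{-k})-\psi(\tilde e_0-n^{-k})\}.
\]
Using \eqref{eq:incr} here and the Cauchy--Schwarz inequality on the exceptional event, we get $\|\z_0-\tilde\z_0\|_1\lesssim n^{1-k}$. Since $\|\z_0-\tilde\z_0\|_q\lesssim n$ and $q>2$, interpolation gives the $L^2$ bound for $k$ large. Markov's inequality and a union bound give \eqref{eq:close}.
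\end{proof}

This value of $m$ is fixed from now on.

\begin{lemma}\label{lem:bern}
Let $(V_i)$ be stationary and $\ell$-dependent, with $|V_i|\le U$ and $\E V_i^2\le v$. For $t>0$, with probability at least $1-2\ell e^{-t}$,
\[
\Big|\sum_{i=1}^N(V_i-\E V_i)\Big|\lesssim\sqrt{N\ell vt}+\ell Ut .
\]
\end{lemma}
\begin{proof}
Apply Bernstein's inequality to each residue class modulo $\ell$. The class sizes $N_k$ satisfy $\sum_k\sqrt{N_k}\le\sqrt{N\ell}$.
\end{proof}

Let $\y_i$ be the centered version of $\tilde\z_i\one\{|\tilde\z_i|\le T\xi\}$. Put $\W_I=|I|^{-1/2}\sum_{i\in I}\y_i$, and write $\W$ when $I$ is the full sample. By (A2) and (B3),
\begin{equation}\label{eq:y}
|\y_i|\le2T\xi,\qquad\E(u^\top\y_i)^2\lesssim1\quad(u\in\U).
\end{equation}

\begin{lemma}\label{lem:trunc}
\begin{itemize}
\item[(i)] With probability at least $1-C(n^{-1}+\pi_n)$, $\max_{i\le n}|\z_i-\y_i|\lesssim T\xi/n$.
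\item[(ii)] If $s_n\le1$, then $\max_{u,u'\in\U}|u^\top(\operatorname{Cov}\W-\Sigma_\Z)u'|\lesssim Ls_n$.
\item[(iii)] If $|I|=N$ and $Ls_N\le1$, then $\Pp(\max_{u\in\U}|u^\top\W_I|>C_1L)\le n^{-4}$ for a constant $C_1$.
\end{itemize}
\end{lemma}
\begin{proof}
For $q<\infty$ and $k=0,1,2$,
\[
\E|\z_0|^k\one\{|\z_0|>T\xi\}\lesssim(T\xi)^kT^{-q}=(T\xi)^k\pi_n/n,
\]
where $\pi_n\le1$. For $q=\infty$ the left side is zero. The cases $k=0,1$, together with $\E\z_0=0$ and \eqref{eq:close}, give (i). The case $k=2$, $m$-dependence and Lemma \ref{lem:couple} give $\|\Z_n-\W\|_2\lesssim\sqrt m\,s_n$. Since $\|u^\top\W\|_2\lesssim\sqrt m$, (ii) follows. For (iii), Lemma \ref{lem:bern} with $t=CL$ gives the bound $C(L+L^2s_N)$, and we take a union bound over $\U$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:max}}
\begin{proof}
Take $c_0$ so small that \eqref{eq:incr} applies to shifts of size $3c_0$ and, by \eqref{eq:norms}, $|\beta|_\bb\le\delta$ implies $|\beta|\le1$.

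\emph{A finite family of events.} Let $\mathcal F_j'$ consist of those $g\in\mathcal F_j$ with $|g|\le2\delta|\bb|$ on $A_j$. Put $\operatorname{osc}(v)=\psi(v+3n^{-4})-\psi(v-3n^{-4})$. For $u\in\U$, $w=u^\top\bb$ and $g\in\mathcal F_j'$, define
\begin{align*}
\phi_{j,g}(\x,e)&=w(\x)\one_{A_j}(\x)\{\psi(e-g(\x))-\psi(e)\},\\
\phi^\circ_{j,g}(\x,e)&=|w(\x)|\one_{A_j}(\x)\{\operatorname{osc}(e-g(\x))+\operatorname{osc}(e)\}.
\end{align*}
Write $\sigma_j=\|(w\one_{A_j})(\X_0)\|_2$ and $U_j=\sup_{A_j}|w|$. We have $|g|\le2a$ on $A_j$ and $n^{-4}\le a$. By \eqref{eq:incr}, both functions are bounded by $Ca^{\eta-1}U_j$ and have second moment at most $Ca^\eta\sigma_j^2$.

Let $\mathbb P_I$ denote the average over $(\tilde\X_i,\tilde e_i)$, $i\in I$. There are at most $n^{C+D}$ choices of $(I,u,j,g)$. By Lemma \ref{lem:bern} with $t=CDL$, with probability at least $1-1/n$ all of them satisfy
\begin{equation}\label{eq:cell}
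|\mathbb P_I\phi_{j,g}-\E\phi_{j,g}|+|\mathbb P_I\phi^\circ_{j,g}-\E\phi^\circ_{j,g}|\lesssim\sigma_jL\sqrt{\frac{Da^\eta}N}+U_j\frac{L^2Da^{\eta-1}}N .
\end{equation}
The rest of the argument is deterministic, on the event where \eqref{eq:close} and \eqref{eq:cell} hold.

\emph{Reduction to this family.} Fix $I$, $\beta$ and $S=N^{-1}\sum_{i\in I}\psi_i^*\bb_i$, and put $v=S-\bar\z_I+H\beta$. Since $|\beta^\top\bb_i|\le a$, we have $|\psi_i^*-\psi(e_i)|\le C$, so $|v|\lesssim\xi$. By \eqref{eq:norms}, the left side of \eqref{eq:max} is at most $\max_{u\in\U}|u^\top v|+C\xi n^{-4}$.

Fix $u\in\U$. For each $j$, use (L2) to choose $g_j\in\mathcal F_j$ within $n^{-4}$ of $\beta^\top\bb$ on $A_j$. Then $g_j\in\mathcal F_j'$, because $n^{-4}\le\delta|\bb|$ on $\D$. If $\tilde\X_i\in A_j$, the numbers $e_i-\beta^\top\bb_i$ and $\tilde e_i-g_j(\tilde\X_i)$ differ by at most $2n^{-4}$. Monotonicity of $\partial\rho$ gives
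\[
|\psi_i^*-\psi(\tilde e_i-g_j(\tilde\X_i))|\le\operatorname{osc}(\tilde e_i-g_j(\tilde\X_i)),\qquad|\psi(e_i)-\psi(\tilde e_i)|\le\operatorname{osc}(\tilde e_i).
\]
Also $u^\top\bb_i=w(\tilde\X_i)+O(n^{-4})$, and $w$ vanishes outside $\D$. Therefore
\begin{equation}\label{eq:red}
\Big|u^\top(S-\bar\z_I)-\sum_j\mathbb P_I\phi_{j,g_j}\Big|\le\sum_j\mathbb P_I\phi^\circ_{j,g_j}+Cn^{-4}.
\end{equation}

\emph{Summation over cells.} By \eqref{eq:incr}, $\sum_j\E\phi^\circ_{j,g_j}\lesssim n^{-4}$. On $A_j$, (B2) gives
\[
\Psi(\x,-g_j(\x))-\Psi(\x,0)=-\lambda(\x)\beta^\top\bb(\x)+O\big(n^{-4}+\delta^2|\bb(\x)|^2\big).
\]
By (L1) and the Cauchy--Schwarz inequality, $\E\{(|w||\bb|^2\one_{A_j})(\X_0)\}\le\sigma_j\xi\sqrt D$. Hence
\[
\sum_j\E\phi_{j,g_j}=-u^\top H\beta+O\Big(n^{-4}+\sqrt D\,a\delta\sum_j\sigma_j\Big).
\]
Insert these expectations and \eqref{eq:cell} into \eqref{eq:red}. By (L3), $\sum_j\sigma_j\le\Lambda$ and $\sum_jU_j\le\Lambda\xi$. Since $\xi n^{-4}\le a\delta$, this proves \eqref{eq:max}.
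\end{proof}

\subsection{Bahadur representation}
\begin{proof}[Proof of Proposition \ref{prop:bah}]
Since $T\xi\le\sqrt N$, Lemma \ref{lem:trunc}(i), (iii) and \eqref{eq:norms} show that, with the required probability,
\[
|H^{-1}\bar\z_I|_\bb\le C_2L/\sqrt N\quad\text{for all blocks of length }N,
\]
where $C_2\ge1$ is a constant. Take $\delta=2C_2L/\sqrt N$. Then $a\asymp L\xi/\sqrt N$ and $\Lambda\sqrt Da^{\eta/2}\asymp r_N$. If $c_1$ is small, then $a\le c_0$ and Theorem \ref{thm:max} applies. Its right side is of order at most
\[
\frac L{\sqrt N}\big(\Lambda\sqrt Da^{\eta/2}+\Lambda Da^\eta+\Lambda\sqrt Da\big)\lesssim\frac L{\sqrt N}(r_N+r_N^2+r_N).
\]
Decreasing $c_1$ if necessary, we obtain
\begin{equation}\label{eq:fix}
|\beta+H^{-1}S-H^{-1}\bar\z_I|_\bb\le CLr_N/\sqrt N\le\delta/4
\end{equation}
for all $\beta$ in the ball $\mathcal B=\{|\beta|_\bb\le\delta\}$ and all $S\in\mathcal S_I(\beta)$.

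The set-valued map $\beta\mapsto\beta+H^{-1}\mathcal S_I(\beta)$ therefore sends the compact convex set $\mathcal B$ into $\frac34\mathcal B$. Its values are nonempty, compact and convex, and its graph is closed. By Kakutani's theorem it has a fixed point. Its fixed points are exactly the unconstrained minimizers in $\mathcal B$, so at least one exists and all of them lie in $\frac34\mathcal B$.

The set of unconstrained minimizers is convex. If it had a point outside $\mathcal B$, it would also have one on the boundary of $\mathcal B$, which we have excluded. So all of them lie in $\mathcal B$. For $a$ small they are feasible by (A3), and hence they are also the minimizers over $\Theta$. Taking $S=0$ in \eqref{eq:fix} completes the proof.
\end{proof}

\subsection{Gaussian approximation}
For $t=(t_u)_{u\in\U}$ let $P_t=\{v:u^\top v\le t_u\text{ for all }u\in\U\}$. We write $t+\epsilon$ for $(t_u+\epsilon)_u$. Nazarov's inequality \cite{Na,CCK17} states that a centered Gaussian vector $(N_1,\dots,N_p)$ with all variances at least $\sigma^2$ satisfies
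\[
\Pp(N_k\le t_k+\epsilon\ \forall k)-\Pp(N_k\le t_k\ \forall k)\le\epsilon(\sqrt{2\log p}+2)/\sigma .
\]
By (B4), this gives
\begin{equation}\label{eq:naz}
\Pp(\G_n\in P_{t+\epsilon})-\Pp(\G_n\in P_t)\lesssim\epsilon\sqrt L .
\end{equation}
For a random vector $V$ define $\mathfrak d(V)=\sup_t|\Pp(V\in P_t)-\Pp(\G_n\in P_t)|$. Infinite thresholds may be included here and in \eqref{eq:naz} by taking limits.

\begin{lemma}\label{lem:band}
For every band $A$,
\[
|\Pp(H^{-1}V\in A)-\Pp(H^{-1}\G_n\in A)|\le\mathfrak d(V)+\Pp(|V|>n^2)+C/n .
\]
Moving the boundary functions of $A$ by at most $\epsilon|\bb(\x)|$ changes $\Pp(H^{-1}\G_n\in A)$ by $O(\epsilon\sqrt L+1/n)$.
\end{lemma}
\begin{proof}
The set $HA$ has the form $\{v:u^\top v\le\tau(u)\text{ for all }u=\pm u_\x\}$. For $u'\in\U$ put $t_{u'}=\inf\{\tau(u):|u-u'|\le n^{-4}\}$. For $|v|\le n^2$ we have
\[
v\in P_{t-n^{-2}}\ \Longrightarrow\ v\in HA\ \Longrightarrow\ v\in P_{t+n^{-2}}.
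\]
Moreover $\E|\G_n|^2=\E|\Z_n|^2\lesssim n\xi^2\le n^3$, so $\Pp(|\G_n|>n^2)\lesssim1/n$. The first claim now follows from \eqref{eq:naz}. So does the second, because the move changes each $t_{u'}$ by at most $\epsilon$.
\end{proof}

We smooth the indicator of $P_t$ as in \cite{CCK13}. Fix a smooth $g:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For finite $t$ and $\epsilon>0$, put $\kappa=(1+\log|\U|)/\epsilon$ and
\[
f(v)=\kappa^{-1}\log\sum_{u\in\U}e^{\kappa(u^\top v-t_u)},\qquad F(v)=g(f(v)/\epsilon).
\]
Then $\one_{P_t}\le F\le\one_{P_{t+2\epsilon}}$, so by \eqref{eq:naz}
\begin{equation}\label{eq:smooth}
\mathfrak d(V)\le\sup_t|\E F(V)-\E F(\G_n)|+C\epsilon\sqrt L .
\end{equation}
Let $p_u(v)$ be the probability weights on $\U$ proportional to $e^{\kappa(u^\top v-t_u)}$. The derivative $\nabla^kf(v)[h_1,\dots,h_k]$ is $\kappa^{k-1}$ times the joint cumulant of $u^\top h_1,\dots,u^\top h_k$ under these weights. The chain rule and H\"older's inequality give
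\begin{equation}\label{eq:third}
|\nabla^3F(v)[h_1,h_2,h_3]|\lesssim\frac{L^2}{\epsilon^3}\prod_{k=1}^3\Big(\sum_up_u(v)|u^\top h_k|^3\Big)^{1/3}.
\end{equation}
The weights satisfy $p_u(v+h)\le e^{C\kappa|h|}p_u(v)$. Likewise $\nabla^2F(v)=\sum_{u,u'}c_{uu'}(v)uu'^\top$ with $\sum|c_{uu'}(v)|\lesssim L/\epsilon^2$.

Let $\G$ be a centered Gaussian vector, independent of $\G_n$. Differentiating $\E F(\sqrt\tau\G+\sqrt{1-\tau}\G_n)$ in $\tau$ and integrating by parts, we obtain
\begin{equation}\label{eq:comp}
|\E F(\G)-\E F(\G_n)|\lesssim L\epsilon^{-2}\max_{u,u'\in\U}|u^\top(\operatorname{Cov}\G-\Sigma_\Z)u'| .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:GA}]
We may assume that $\gamma_n$ is below a small constant, since otherwise the bound is trivial. Take $\epsilon=L^{7/8}s_n^{1/4}\le1$. Then $\kappa ms_n\lesssim L^{9/8}s_n^{3/4}\le1$.

Put $v_i=\y_i/\sqrt n$ and $v_i^{(k)}=\sum_{1\le j\le n:\,|j-i|<km}v_j$. Then $\operatorname{Cov}\W=\sum_i\E v_iv_i^{(1)\top}$. Let $\G$ be an independent centered Gaussian vector with this covariance, and put $\W_\tau=\sqrt\tau\W+\sqrt{1-\tau}\G$. Let $(\check v_i,\check v_i^{(1)})$ be a copy of $(v_i,v_i^{(1)})$ independent of everything else.

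The centered vector $v_i$ is independent of $\W_\tau-\sqrt\tau v_i^{(1)}$. Taylor's formula and Gaussian integration by parts therefore give
\[
2\frac{d}{d\tau}\E F(\W_\tau)=\sum_{i=1}^n\int_0^1\E\Big\{\nabla^2F(\W_\tau-\sigma\sqrt\tau v_i^{(1)})[v_i,v_i^{(1)}]-\nabla^2F(\W_\tau)[\check v_i,\check v_i^{(1)}]\Big\}\,d\sigma .
\]
Replace the argument of both Hessians by $\W_\tau-\sqrt\tau v_i^{(2)}$. This vector is independent of each of the two pairs, so the two expectations then cancel. The errors of the replacement are third derivatives of $F$ in the directions
\[
\big(v_i,\,v_i^{(1)},\,\sqrt\tau(v_i^{(2)}-\sigma v_i^{(1)})\big)\qquad\text{and}\qquad\big(\check v_i,\,\check v_i^{(1)},\,\sqrt\tau v_i^{(2)}\big).
\]
They are evaluated within distance $Cms_n$ of $\W^*=\W_\tau-\sqrt\tau v_i^{(3)}$, which is independent of these directions. Since $\kappa ms_n\lesssim1$, we may replace the weights in \eqref{eq:third} by $Cp_u(\W^*)$. For each direction $h$, independence gives
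\[
\E\sum_up_u(\W^*)|u^\top h|^3\le\max_u\E|u^\top h|^3 .
\]
By \eqref{eq:y}, $\|u^\top v_i\|_3^3\lesssim s_n/n$. By H\"older's and Minkowski's inequalities, each error is therefore $O(L^2\epsilon^{-3}m^2s_n/n)$. Summing over $i$ gives $|\E F(\W)-\E F(\G)|\lesssim L^4s_n/\epsilon^3$. Together with \eqref{eq:smooth}, \eqref{eq:comp} and Lemma \ref{lem:trunc}(ii), this yields
\[
\mathfrak d(\W)\lesssim\frac{L^4s_n}{\epsilon^3}+\frac{L^2s_n}{\epsilon^2}+\epsilon\sqrt L\lesssim L^{11/8}s_n^{1/4}.
\]

Finally let $V=\sqrt nH\hat\beta$. By Proposition \ref{prop:bah}, Lemma \ref{lem:trunc}(i) and \eqref{eq:norms}, with probability at least $1-C(n^{-1}+\pi_n)$,
\[
\max_{u\in\U}|u^\top(V-\W)|\lesssim Lr_n+s_n,\qquad|V|\lesssim\sqrt n .
\]
By \eqref{eq:naz}, $\mathfrak d(V)\lesssim\gamma_n$. Lemma \ref{lem:band} completes the proof.
\end{proof}

\subsection{Bootstrap validation}
\begin{proof}[Proof of Theorem \ref{thm:boot}]
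We may assume that $\gamma_n^*$ is below a small constant. Then $ML\le n$, $n'\ge n/2$, and Proposition \ref{prop:bah} applies with $N=M$ and with $N=n$. Also $M\ge L^2T^2\xi^2\ge m$. The data-dependent bounds below hold together with probability at least $1-C(n^{-1}+\pi_n)$, uniformly in $j$ and in $u,u'\in\U$.

Given the data, $H\Phi$ is centered Gaussian. The covariance of $u^\top H\Phi$ and $u'^\top H\Phi$ is
\[
\hat\Gamma(u,u')=\frac1{n'}\sum_ja_j(u)a_j(u'),\qquad a_j(u)=\sqrt M\,u^\top H(\hat\beta_{I_j}-\hat\beta).
\]
Proposition \ref{prop:bah} and Lemma \ref{lem:trunc} give
\[
|a_j(u)-u^\top\W_{I_j}|\lesssim Lr_M+L\sqrt{M/n}\lesssim1,\qquad|u^\top\W_{I_j}|\le C_1L .
\]
Let $\Pi_j$ be the product of $u^\top\W_{I_j}$ and $u'^\top\W_{I_j}$, each clipped to $[-C_1L,C_1L]$. Then
\[
\Big|\hat\Gamma(u,u')-\frac1{n'}\sum_j\Pi_j\Big|\lesssim L^2r_M+L^2\sqrt{M/n}.
\]
The sequence $(\Pi_j)$ is stationary, $2M$-dependent and bounded by $C_1^2L^2$. By Lemma \ref{lem:bern}, its average is within $CL^{5/2}\sqrt{M/n}$ of $\E\Pi_1$.

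Removing the clipping changes $\E\Pi_1$ by $O(n^{-2})$. This follows from Lemma \ref{lem:trunc}(iii) and the bound $|\W_{I_1}|^2\le4MT^2\xi^2\le4n^2$. For any block of length $N\ge m$,
\[
\E(u^\top\W_I)(u'^\top\W_I)=\sum_{|k|<m}\Big(1-\frac{|k|}N\Big)\E(u^\top\y_0)(u'^\top\y_k).
\]
By \eqref{eq:y}, the values for $N=M$ and $N=n$ differ by $O(m^2/M)=O(L^2r_M)$. By Lemma \ref{lem:trunc}(ii), the value for $N=n$ is within $CLs_n\le C\sqrt{M/n}$ of $u^\top\Sigma_\Z u'$. Altogether,
\[
\max_{u,u'}|\hat\Gamma(u,u')-u^\top\Sigma_\Z u'|\lesssim\Delta:=L^2r_M+L^{5/2}\sqrt{M/n}.
\]
Apply \eqref{eq:smooth} and \eqref{eq:comp} conditionally on the data, with $\epsilon^3=\Delta\sqrt L$. They give $\mathfrak d(H\Phi)\lesssim(L^2\Delta)^{1/3}=\gamma_n^*$. By \eqref{eq:norms}, $|\hat\beta_{I_j}|+|\hat\beta|\lesssim1$, so $\E(|H\Phi|^2\mid\text{data})\lesssim M$. Lemma \ref{lem:band} now gives \eqref{eq:boot}.

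Let $\hat F$ be the empirical distribution function of the $B$ bootstrap suprema, and put $\varrho=C\gamma_n^*+\sqrt{B^{-1}\log B}$. By \eqref{eq:boot} and the Dvoretzky--Kiefer--Wolfowitz inequality, $\sup|\hat F-F_h|\le\varrho$ outside an event of probability $C(n^{-1}+\pi_n+B^{-2})$. In that case
\[
F_h^{-1}(1-\alpha-\varrho)\le\hat C\le F_h^{-1}(1-\alpha+\varrho),
\]
where a bound is dropped if its level is outside $(0,1)$. These bounds are deterministic and $F_h$ is continuous. Corollary \ref{cor:SCR} therefore gives \eqref{eq:cover}.
\end{proof}

\subsection{Proofs of Propositions \ref{prop:Q0} and \ref{prop:sharp}}
\begin{proof}[Proof of Proposition \ref{prop:Q0}]
The event $Q_0\in\mathcal R(t)$ says that $\sqrt n\hat\beta$ lies in the band with boundaries $\sqrt n(Q_0-Q_{0,n})\pm th$. These differ from $\pm th$ by at most $\mu_n|\bb|$. By Theorem \ref{thm:GA} and Lemma \ref{lem:band}, the event has probability $F_h(t)+O(\gamma_n+\mu_n\sqrt L)$, uniformly in $t$. The last paragraph of the preceding proof then applies without change.
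\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Let $N_k$ be the number of observations in the $k$th interval, and let $\hat Q_k$ be the fitted value there.

(i) The number of empty intervals has mean $K(1-1/K)^n\ge Ke^{-n/(K-1)}\to\infty$. The events $N_k=0$ are negatively correlated, so its variance is at most its mean. By Chebyshev's inequality, some interval is empty with probability tending to one.

In (ii) and (iii) we have $KL/n\to0$. By Chernoff's bound, all $N_k$ lie in $[n/(2K),2n/K]$ with probability tending to one. We condition on such a design. In both examples $Q_{0,n}=0$, and $H$ and $\Sigma_\Z$ are fixed positive multiples of $\E\bb_0\bb_0^\top$, which is the identity for the histogram basis.

(ii) Choose $q'>q$ with $\omega>1-2/q'$. Let $\varepsilon_i$ be symmetric with $\Pp(|\varepsilon_i|>t)=t^{-q'}$ for $t\ge1$. With probability tending to one, $\max_i|\varepsilon_i|\ge n^{1/q'}/L$. By symmetry, with conditional probability at least $1/2$ the other errors in the same interval do not have a sum of the opposite sign. Thus, with probability at least $1/2-o(1)$,
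\[
\max_k|\hat Q_k|\ge\frac{Kn^{1/q'}}{2nL}>L\sqrt{K/n}.
\]
The band with boundaries $\pm L\sqrt K$ has Gaussian probability tending to one, which proves the claim.

(iii) Let $\psi(v)=v$ for $v>0$ and $\psi(v)=2v$ for $v\le0$. Let $\varepsilon_i$ take the values $-1$ and $2$ with equal probability. Then $\psi(\varepsilon_i)=\pm2$ and $\Psi(x,t)=3t/2$ near $t=0$. If $\hat p_k$ is the fraction of errors equal to $2$ in the $k$th interval, the estimating equation gives
\[
\hat Q_k=\varphi(\hat p_k),\qquad\varphi(p)=\frac{4p-2}{2-p}.
\]
We have $\varphi(1/2)=0$, and $|\varphi'|\le6$ and $\varphi''\ge3/2$ on $[0,1]$. Given the design, the $\hat Q_k$ are therefore independent, with means at least $3/(16N_k)$ and variances at most $9/N_k$. Their sum has mean at least $cK^2/n$ and standard deviation at most $CK/\sqrt n$. For $A=\{\beta:\sum_k\beta_k\le0\}$ it follows that $\Pp(\sqrt n\hat\beta\in A)\to0$, while the Gaussian probability is $1/2$.

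After the redefinition of $\bb$ we still have $\xi^2=K$, and the Gram matrix changes by $O(K/n^2)$ in operator norm. With probability at least $1-1/n$ no observation falls in $[0,n^{-2}]$, so the estimator is unchanged. Finally, $A=\{\beta:\beta^\top\bb(0)\le0\}$ is now a band.
\end{proof}

\section{Appendix: verification of the localization constants}\label{sec:app}
\subsection{Arbitrary and local bases}
\begin{proof}[Proof of Proposition \ref{prop:loc}(i)]
Use the single cell $\D$. By (A2), $\E|\bb_0|^2\lesssim K$. The unit ball of $\R^K$ has an $n^{-5}$-net with at most $(3n^5)^K$ points, which gives (L2) because $\xi\le n$. Condition (L3) follows from $|u_\x|\lesssim1$ and (A2).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:loc}(ii)]
Use the cubes as cells. Only $O(1)$ basis functions are nonzero on each cell, so the preceding argument gives (L1) and (L2) with $D\lesssim1$.

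For (L3) we use polynomial approximation of the inverse, as in \cite{DMS}. For a large constant $C_0$,
\[
H^{-1}=C_0^{-1}\sum_{r\ge0}(\mathrm{Id}-H/C_0)^r .
\]
The $r$th term has operator norm at most $\chi_0^r$, for a constant $\chi_0<1$. The entry $H_{kl}$ vanishes unless the supports of $b_k$ and $b_l$ meet, so each column of that term has $O((1+r)^d)$ nonzero entries. The columns of $H^{-1}$ thus have bounded $\ell^1$ norm. The unit vector $\bb(\x)/|\bb(\x)|$ has $O(1)$ nonzero entries, so $u_\x$ has bounded $\ell^1$ norm too. Each $b_k$ is nonzero on $O(1)$ cells and satisfies $\|b_k(\X_0)\|_2\lesssim1$ and $\sup|b_k|\le\xi$. The triangle inequality gives $\Lambda\lesssim1$.
\end{proof}

\subsection{Fourier and Legendre bases}
In this subsection $\|\cdot\|$ is the $L^2$ norm for Lebesgue measure. Let $\p(x)\in\R^R$ be the univariate orthonormal basis and let $k(x,y)=\p(x)^\top\p(y)$. Associate with $x$ the angle $\vartheta(x)=2\pi x$ in the Fourier case and $\vartheta(x)=\arccos x$ in the Legendre case. Let $\operatorname{dist}(x,y)$ be the distance between the angles, measured on the circle.

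\begin{lemma}\label{lem:kernel}
For both bases,
\[
|\p(y)|^2\,dy\lesssim R\,|d\vartheta(y)|,\qquad|k(x,y)|\lesssim\frac{|\p(x)||\p(y)|}{1+R\operatorname{dist}(x,y)} .
\]
\end{lemma}
\begin{proof}
In the Fourier case $|\p|^2=R$ and $k$ is the Dirichlet kernel, so both claims are immediate.

In the Legendre case we use two classical estimates. The first is the bound for the Christoffel function \cite{Ne}, and the second is the bound for Jacobi polynomials \cite[Theorem 7.32.2]{Sz}. For $0\le\vartheta\le\pi$, $j\ge1$ and $a\in\{0,1\}$,
\begin{gather*}
|\p(\cos\vartheta)|^2\asymp\frac R{\sin\vartheta+1/R},\\
|P_j^{(a,0)}(\cos\vartheta)|\lesssim j^{-1/2}(\vartheta+1/j)^{-a-1/2}(\pi-\vartheta+1/j)^{-1/2}.
\end{gather*}
The first estimate gives the first claim. The second claim follows from the Cauchy--Schwarz inequality if $R\operatorname{dist}(x,y)\le\pi$.

Otherwise let $x=\cos\vartheta$ and $y=\cos\vartheta'$. By the symmetry $(x,y)\mapsto(-x,-y)$ we may assume $\vartheta+\vartheta'\le\pi$. Let $P_j=P_j^{(0,0)}$ and $J=P_{R-1}-P_R$. Then $J(x)=(1-x)P_{R-1}^{(1,0)}(x)$ by \cite[(4.5.4)]{Sz}, and the Christoffel--Darboux formula reads
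\[
k(x,y)=\frac R2\,\frac{P_R(x)J(y)-J(x)P_R(y)}{x-y}.
\]
The two estimates give $|P_R(x)|\lesssim|\p(x)|/R$ and $|J(x)|\lesssim\vartheta|\p(x)|/R$. Since $|x-y|\gtrsim(\vartheta+\vartheta')|\vartheta-\vartheta'|$, the claim follows.
\end{proof}

Divide the interval into pieces $E_1,\dots,E_R$ of equal angular length. Put $\omega_{jl}=(1+|j-l|)^{-1}$, with the cyclic distance in the Fourier case, so that $\sum_l\omega_{jl}\lesssim L$. For $x\in E_j$ and $r>0$, integrating Lemma \ref{lem:kernel} gives
\begin{gather}
\int_{E_l}|\p|^2\lesssim1,\qquad\|k(x,\cdot)\one_{E_l}\|\lesssim\omega_{jl}|\p(x)|,\label{eq:k1}\\
\int|k(x,y)||\p(y)|\,dy\lesssim L|\p(x)|,\qquad\|k(x,\cdot)\one\{\operatorname{dist}(x,\cdot)>r\}\|\lesssim\frac{|\p(x)|}{\sqrt{Rr}}.\label{eq:k2}
\end{gather}

\begin{proof}[Proof of Proposition \ref{prop:loc}(iii)]
The cells $A_j$ are the $R^d$ products of the intervals $E_l$. Condition (L1) follows from \eqref{eq:k1}.

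\emph{Condition (L2).} If $|\beta|\le1$, then $\beta^\top\bb$ is bounded by $n$ and is a trigonometric polynomial of degree at most $R$ in each angle. By Bernstein's inequality for such polynomials, its angular partial derivatives of order $\ell$ are bounded by $R^\ell n$. Rescale the angles of a cell to the unit cube and take $\ell=\lceil L\rceil$. The Taylor polynomial of degree less than $\ell$ has error at most $n(2\pi d)^\ell/\ell!\le n^{-5}$. It has at most $\ell^d$ coefficients, each of size $O(n)$. Rounding them to multiples of $n^{-5}$ leaves a total error below $n^{-4}$ and at most $(Cn^6)^{\ell^d}$ possible functions. Thus $D\lesssim L^d$.

\emph{The $L^2$ part of (L3).} By duality, $\sum_j\|w_\x\one_{A_j}\|$ is the supremum of $\int w_\x g$ over all $g$ with $\max_j\|g\one_{A_j}\|\le1$. Fix such a $g$ and put $f=\bb^\top H^{-1}\int\bb g$. Then $\int w_\x g=f(\x)/|\bb(\x)|$. Since $H=\int\nu\bb\bb^\top$,
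\begin{equation}\label{eq:gal}
\int\nu f\phi=\int g\phi\qquad\text{for every }\phi\text{ in the sieve}.
\end{equation}
Taking $\phi=f$ gives $\|f\|\lesssim\|g\|\le R^{d/2}$.

We turn this $L^2$ bound into a pointwise one by freezing the weight $\nu$ in more and more coordinates. For $S\subset\{1,\dots,d\}$ write a point as $(x_S,t)$, and put
\[
p_S(x_S)=\prod_{a\in S}|\p(x_a)|,\qquad k_S(x_S,y_S)=\prod_{a\in S}k(x_a,y_a),\qquad\Gamma_s=\max_{|S|=s}\sup_{x_S}\frac{\|f(x_S,\cdot)\|}{p_S(x_S)} .
\]
For $s=d$ the norm is an absolute value. The numbers $\Gamma_s$ are finite, with $\Gamma_0=\|f\|$ and $\Gamma_d=\sup|f|/|\bb|$.

Fix $S$ with $|S|=s\ge1$ and a point $x_S$. Apply \eqref{eq:gal} with $\phi(y_S,t)=k_S(x_S,y_S)f(x_S,t)$. Since $\int k_S(x_S,y_S)f(y_S,t)\,dy_S=f(x_S,t)$, we obtain
\begin{multline*}
\int\nu(x_S,t)f(x_S,t)^2\,dt\\
=\iint k_S(x_S,y_S)\big[g(y_S,t)+\{\nu(x_S,t)-\nu(y_S,t)\}f(y_S,t)\big]f(x_S,t)\,dt\,dy_S .
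\end{multline*}
As $\nu\ge c$, the Cauchy--Schwarz inequality in $t$ gives
\[
\|f(x_S,\cdot)\|\lesssim\int|k_S|\,\|g(y_S,\cdot)\|\,dy_S+\int|k_S|\sup_t|\nu(x_S,t)-\nu(y_S,t)|\,\|f(y_S,\cdot)\|\,dy_S .
\]
We bound the right side in three parts.
\begin{itemize}
\item On a product of $s$ intervals $E_l$, the integral of $\|g(y_S,\cdot)\|^2$ is at most $R^{d-s}$. By the Cauchy--Schwarz inequality on each product and \eqref{eq:k1}, the first integral is $O(L^sR^{(d-s)/2}p_S(x_S))$.
\item In the second integral, consider the region where $\operatorname{dist}(x_a,y_a)\le r$ for all $a\in S$. By \eqref{eq:holder} and the first bound in \eqref{eq:k2}, it contributes $O((r^c+n^{-c})L^s\Gamma_s\,p_S(x_S))$.
\item On the region where $\operatorname{dist}(x_a,y_a)>r$ for a given $a\in S$, bound $\nu$ by a constant and apply the Cauchy--Schwarz inequality in $y_a$. By the second bound in \eqref{eq:k2}, this produces the factor $(Rr)^{-1/2}|\p(x_a)|\,\|f(y_{S\setminus a},\cdot)\|$. Integrating the other coordinates with the first bound gives $O((Rr)^{-1/2}L^{s-1}\Gamma_{s-1}\,p_S(x_S))$.
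\end{itemize}
Hence
\[
\Gamma_s\le CL^d\big\{R^{(d-s)/2}+(r^c+n^{-c})\Gamma_s+(Rr)^{-1/2}\Gamma_{s-1}\big\}.
\]
Choose $r=L^{-(d+1)/c}$, so that the middle term is at most $\Gamma_s/2$. Induction on $s$ gives $\Gamma_s\lesssim L^CR^{(d-s)/2}$. The case $s=d$ shows that $\sum_j\|w_\x\one_{A_j}\|\lesssim L^C$. The same bound holds for the design measure, because $f_\X$ is bounded.

\emph{The supremum part of (L3).} The function $w_\x$ belongs to the sieve, so it is reproduced by the product kernel. Index the cells by $j=(j_1,\dots,j_d)$. By \eqref{eq:k1},
\[
\sup_{A_j}|w_\x|\lesssim\xi\sum_l\Big(\prod_{a=1}^d\omega_{j_al_a}\Big)\|w_\x\one_{A_l}\| .
\]
Summing over $j$ costs a factor $CL^d$. Therefore $\Lambda\lesssim L^C$.
\end{proof}

\end{document}
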